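\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{float}
\newtheorem{theorem}{Theorem}
\newcommand{\bu}{\mathbf{u}}\newcommand{\bv}{\mathbf{v}}\newcommand{\bw}{\mathbf{w}}
\newcommand{\bq}{\mathbf{q}}\newcommand{\br}{\mathbf{r}}\newcommand{\bp}{\mathbf{p}}
\newcommand{\bn}{\mathbf{n}}\newcommand{\bb}{\mathbf{b}}
\newcommand{\dd}{\mathrm{d}}\newcommand{\ad}{\,\mathrm{ad}\,}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\title{Complex covariant hodograph transformations and\\ the Cauchy problem for nonlocal short pulse models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The covariant hodograph link between nonlocal short pulse models and the AKNS($-1$) system is extended to a complex hodograph variable.
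We prove that every classical solution of the vector short pulse system is locally the image of a solution of AKNS($-1$) which is holomorphic in this variable. No decay or analyticity is assumed, and the link is covariant for the real and the complex nonlocal reductions.
It follows that, at a point where the characteristic speed is not real, the Cauchy problem is solvable if and only if the data are analytic.
For the reverse space-time equations, small data of zero mean that are holomorphic in a strip are shown to give global solutions.
\end{abstract}

\section{Introduction}\label{sec-1}

The short pulse (SP) equation was proposed by Sch\"afer and Wayne in 2004 \cite{SW} as a model for optical pulses that contain only a few cycles.
Its complex and multi-component versions \cite{Mat,Feng} are reductions of the system
\begin{equation}\label{sp}
\kappa\bu_{yz}+2\bu-(a\bu_z)_z=0,\quad \kappa\bv_{yz}+2\bv-(a\bv_z)_z=0,\qquad a=\bu^T\bv,
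\end{equation}
with $\kappa=1$. Here $y$ is time, $z$ is space and $\bu,\bv\in\C^s$.
A basic tool for these models is the hodograph transformation \cite{SS,Mat,Feng}
\begin{equation}\label{hodo}
x=-y/\kappa,\qquad \dd z=\rho\,\dd t+a\,\dd x,\qquad \bu(y,z)=\bq(x,t),\quad \bv(y,z)=\br(x,t).
\end{equation}
It connects them with the first negative Ablowitz--Kaup--Newell--Segur system (AKNS($-1$)),
\begin{equation}\label{akns}
\bq_{xt}=2\rho\bq,\qquad \br_{xt}=2\rho\br,\qquad \rho_x=(\bq^T\br)_t .
\end{equation}

After the work of Ablowitz and Musslimani \cite{AM13,AM17}, nonlocal SP equations were introduced by Yang and Yang \cite{YY}, and in vector form by Chen, Liu and Zhang \cite{CLZ}.
With $H=\mathrm{diag}(h_1,\dots,h_s)$, $h_j=\pm1$, they arise from $\bv=H\bu(-y,-z)$ or $\bv=H\bu^*(-y,-z)$ when $\kappa=1$, and from $\bv=H\bu^*(-y,z)$ or $\bv=H\bu^*(y,-z)$ when $\kappa=i$.
The main result of \cite{CLZ} is that for $\kappa=1$ and decaying potentials the transformation \eqref{hodo} is covariant, in the sense that reversing $(x,t)$ reverses $(y,z)$.
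The first of the four equations has since been studied by Darboux transformations \cite{HSS,ShanLi} and by the Riemann--Hilbert method \cite{WT}.
On the AKNS($-1$) side, explicit solutions of complex nonlocal reductions were given in \cite{XZ}, and further reductions were found recently in \cite{GP}.

The three complex equations have a difficulty which the real one does not have. Their characteristic speed $-a/\kappa$ is in general not real, and then \eqref{hodo} is not a change of real variables.
In the scalar case a real transformation reaches only degenerate solutions (Sec.\ref{sec-2-3}). For $\kappa=i$ no link was given in \cite{CLZ}.
Global solutions for small data are known for the local SP equation \cite{PS} and for the nonlocal nonlinear Schr\"odinger and Fokas--Lenells equations \cite{ZF,YZZ}, where this difficulty is absent. We know of no such theorem for the complex nonlocal SP equations.

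Our aim is to establish the link for all classical solutions of all four equations, with any number of components.
We show that a complex hodograph variable $t$ always exists locally, that it can be chosen covariant, and that the solution is automatically holomorphic in $t$ (Theorem \ref{th-1}).
This gives a necessary and sufficient condition for local solvability at points of non-real speed (Theorem \ref{th-2}). The complex link then yields global solutions for small analytic data (Theorem \ref{th-3}).

The proofs combine several known methods: separation of variables by Birkhoff factorization \cite{Kri,DPW,Toda}, the approximation formula of Baouendi and Treves \cite{BT}, and the Beals--Coifman scheme \cite{BC}, whose SP version is in \cite{BSZ}.
That a complex speed forces analyticity is known for scalar first order equations \cite{HT,Met}. As explained in \cite{Met}, that argument does not extend to general systems. Here integrability takes its place.

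Sec.\ref{sec-2} collects what is needed about AKNS($-1$) with complex variables.
In Sec.\ref{sec-3} we construct the covariant hodograph transformations.
Sec.\ref{sec-4} treats the Cauchy problem, and Sec.\ref{sec-5} is for conclusions.

\section{AKNS($-1$) with complex variables}\label{sec-2}

\subsection{Equations}\label{sec-2-1}

In \eqref{akns} we keep $\rho$ as an unknown and prescribe no asymptote.
The quantity $\rho^2-\bq_t^T\br_t$ does not depend on $x$. The boundary conditions of \cite{CLZ} correspond to the value $1/4$.

We let $x$ run through an interval $X$ of a straight line in $\C$, and we let $t$ be complex.
For an open set $O\subset\C$, a solution on $X\times O$ is understood to be $C^1$ in $(x,t)$ and holomorphic in $t$.
For a compact set $K\subset\C$, a \emph{solution on $X\times K$} is a uniform limit of solutions defined for $t$ in neighbourhoods of $K$, where $\bq_x,\br_x,\bq_t,\br_t,\bq_{xt},\br_{xt},\rho_x$ are also required to converge uniformly.
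This is an ordinary solution when $K$ is a real interval. In any case it is a holomorphic solution on $X\times\operatorname{int}K$.

\subsection{Lax pair and factorizations}\label{sec-2-2}

Let $e_0,e_1,\dots,e_{2s+1}$ be the standard basis of $\C^{2s+2}$. We identify $\C^{2s}$ with the span of the last $2s$ vectors and write $f^\perp$ for the component of $f$ in it. Put
\begin{equation}\label{p}
\bp=\tfrac12\big(i(\bq+\br),\ \bq-\br\big)\in\C^{2s},\qquad S=\rho e_1+\bp_t,
\end{equation}
so that $\bp^T\bp=-\bq^T\br$. For vectors $f$ with $e_0^Tf=0$ define
\[
E(f)=e_0f^T-fe_0^T,\qquad A(f)=2(fe_1^T-e_1f^T)=A(f^\perp),\qquad J=E(e_1).
\]
Direct multiplication gives
\begin{equation}\label{comm}
2[J,E(f)]=A(f),\qquad [A(\bp),E(f)]=E(A(\bp)f).
\end{equation}
System \eqref{akns} reads $S^\perp=\bp_t$, $S_x=A(\bp)S$. By \eqref{comm} these are the compatibility conditions of
\begin{equation}\label{lax}
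\Phi_x=(-2\lambda J+A(\bp))\Phi,\qquad \Phi_t=\lambda^{-1}E(S)\Phi,
\end{equation}
which is a form of the Lax pair of the vector sine-Gordon equation (cf.\ \cite{MPW}).

Let $\mathcal W$ be the Banach algebra of matrix functions on $|\lambda|=1$ with absolutely convergent Fourier series. Let $\mathcal G\subset\mathcal W$ be the group defined by
\begin{equation}\label{group}
G^TG=I,\qquad \Lambda G(-\lambda)\Lambda=G(\lambda),\qquad \Lambda=\mathrm{diag}(-1,1,\dots,1).
\end{equation}
An element of $\mathcal W$ is of type $+$ if it contains no negative powers of $\lambda$, and of type $-$ if it is $I$ plus negative powers.
By the inverse function theorem, every $G$ near $I$ is a product of two factors near $I$, one of each type, in either prescribed order. The factors are unique and depend holomorphically on $G$.
By uniqueness they belong to $\mathcal G$ if $G$ does. For such factors \eqref{group} implies
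\begin{equation}\label{coef}
G_-=I+\lambda^{-1}E(\gamma)+\cdots,\qquad G_+=g+O(\lambda),\qquad gE(f)g^{-1}=E(gf),
\end{equation}
where $\gamma$ is a vector and $g$ is an orthogonal matrix fixing $e_0$.

\subsection{Reductions}\label{sec-2-3}

Let $\#$ stand either for the identity or for complex conjugation, and let $\sigma=\pm1$.
System \eqref{akns} and holomorphy in $t$ are preserved by the reflection
\begin{equation}\label{refl}
(\bq,\br,\rho)(x,t)\mapsto(H\br^\#,H\bq^\#,\rho^\#)(\sigma x^\#,\sigma t^\#).
\end{equation}
Its fixed points give the reductions
\begin{equation}\label{red-akns}
\br(x,t)=H\bq^\#(\sigma x^\#,\sigma t^\#),\qquad \rho(x,t)=\rho^\#(\sigma x^\#,\sigma t^\#).
\end{equation}
On $\bp$ the reflection acts as $\bp\mapsto\Gamma\bp^\#(\sigma x^\#,\sigma t^\#)$. Here $\Gamma=\mathrm{diag}(H,-H)$ if $\#$ is the identity, and $\Gamma=-\mathrm{diag}(H,H)$ otherwise.

Let us see why real variables are not sufficient. Suppose that $x,t,z$ in \eqref{hodo} are real and that the transformation is invertible on a connected domain. Then $\bq^T\br$ and $\rho$ are real, and $\rho$ has a fixed sign.

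First, one variable cannot be reversed alone. If $\br(x,t)=H\bq^\#(-x,t)$, the first two equations of \eqref{akns} give $(\rho(x,t)+\rho(-x,t))\br=0$, so $\br\equiv0$. The same holds for reversal of $t$.
Hence the four reverse-$x$ and reverse-$t$ rows in Table 1 of \cite{CLZ} contain only the zero solution.

Second, let $s=1$ and $\rho^2-q_tr_t=1/4$. Where $qr\ne0$ write locally $q=e^{f_1+i\phi}$, $r=\pm e^{f_2-i\phi}$ with real $f_1,f_2,\phi$, and put $\psi=f_1-f_2$.
Both $q_tr_t$ and $q_xr_t+q_tr_x=(qr)_{xt}-4\rho qr$ are real, which means that
\[
\phi_t\psi_t=0,\qquad \phi_x\psi_t+\phi_t\psi_x=0 .
\]
So $\psi$ is locally constant where $\phi_t\neq0$, and $\phi$ is locally constant where $\psi_t\ne0$.
In the interior of the remaining set we have locally $q=c(x)r$, and \eqref{akns} gives $c'r_t=0$. Since $r_{xt}=2\rho r\neq0$, the factor $c$ is constant.
Thus, near each point of an open dense subset of $\{qr\ne0\}$, either $q$ has constant phase or $r$ is a constant real multiple of $q^*$.
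A real hodograph transformation therefore reaches only scalar solutions that are piecewise of real type or of local type.

\section{Nonlocal SP systems and hodograph links}\label{sec-3}

\subsection{Nonlocal SP systems}\label{sec-3-1}

Let $\kappa\in\{1,i\}$ and $x=-y/\kappa$. By a \emph{classical solution} of \eqref{sp} we mean one for which $\bu,\bv,\bu_z,\bv_z$ are $C^1$.
Form $\bw$ from $(\bu,\bv)$ as in \eqref{p}, so that $a=-\bw^T\bw$, and put
\[
D=-\kappa\partial_y+a\partial_z,\qquad \theta=\dd z-a\,\dd x,\qquad \bn=e_1+\bw_z .
\]
For any $C^1$ function $f$,
\begin{equation}\label{df}
\dd f=(Df)\,\dd x+f_z\theta,\qquad \dd(f\theta)=(Df+a_zf)\,\dd x\wedge\theta .
\end{equation}
System \eqref{sp} is $(D\bw)_z=2\bw$, or equivalently
\begin{equation}\label{n}
D\bn+a_z\bn=A(\bw)\bn .
\end{equation}
By \eqref{comm} and \eqref{df}, this says that $\dd\Omega=\Omega\wedge\Omega$ for
\begin{equation}\label{Om}
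\Omega=(-2\lambda J+A(\bw))\,\dd x+\lambda^{-1}E(\bn)\,\theta .
\end{equation}

Let $\iota(y,z)=(\sigma_1y,\sigma_2z)$ with $\sigma_1,\sigma_2=\pm1$ and $\kappa^\#=\sigma_1\sigma_2\kappa$. Then \eqref{sp} admits the reduction
\begin{equation}\label{red-sp}
\bv=H\bu^\#\circ\iota,\qquad\text{that is,}\qquad \bw=\Gamma\bw^\#\circ\iota .
\end{equation}
This covers the four nonlocal equations of Sec.\ref{sec-1}. Under \eqref{red-sp} we have
\begin{equation}\label{cov0}
a\circ\iota=a^\#,\qquad x\circ\iota=\sigma_2x^\#,\qquad \iota^*\theta=\sigma_2\theta^\#,
\end{equation}
where $\iota^*$ is the pull-back.

\subsection{Hodograph variables}\label{sec-3-2}

A \emph{hodograph variable} is a complex $C^2$ function $t(y,z)$ with $Dt=0$ and $t_z\neq0$. Then $\dd t=t_z\theta$, which is \eqref{hodo} with $\rho=1/t_z$.
Since $t_y=(a/\kappa)t_z$, the map $t$ is a local diffeomorphism from $\R^2$ to $\C$ exactly where $\Im(a/\kappa)\ne0$.

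The passage from AKNS($-1$) to SP is the usual one. For a solution of \eqref{akns} with $\rho\ne0$, integrate $\dd z=\rho\,\dd t+\bq^T\br\,\dd x$, solve for $t$, and restrict to real $y,z$. Then $D=\partial_x$ and $\partial_z=\rho^{-1}\partial_t$, so $\bw=\bp(x,t)$ satisfies $(D\bw)_z=\rho^{-1}\bp_{xt}=2\bw$.
The opposite passage is the difficult one. A solution of \eqref{sp} determines $\bp$ only on a real surface in $X\times\C$, and it is not clear that $t$ exists at all.

Under \eqref{red-sp} we call $t$ \emph{covariant} if
\begin{equation}\label{cov}
t\circ\iota=\sigma_2t^\# .
\end{equation}
By \eqref{cov0}, if $t$ is a hodograph variable then so is $\hat t=\sigma_2t^\#\circ\iota$, and $\hat t_z=t_z^\#\circ\iota$.
So a hodograph variable near a point $P$ always produces a covariant one near $\{P,\iota P\}$.
If $\iota P\neq P$, use $t$ near $P$ and $\hat t$ near $\iota P$. If $\iota P=P$, normalize $t_z(P)=1$ and use $(t+\hat t)/2$.

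Note that there is an explicit global choice on any rectangle centred at the origin on which $\bn^T\bn=1-\bu_z^T\bv_z$ does not vanish.
For $\ell=(\bn^T\bn)^{1/2}$, \eqref{n} gives $D\ell+a_z\ell=0$. Hence $t=2\int_{(0,0)}^{(y,z)}\ell\,\theta$ is a hodograph variable, and it has $\rho^2-\bq_t^T\br_t=1/4$.
Under \eqref{red-sp} we have $\ell^\#\circ\iota=\pm\ell$, so $t$ or $it$ is covariant.

\subsection{Covariant hodograph transformations}\label{sec-3-3}

We now take an arbitrary classical solution near a point $P=(y_0,z_0)$ and construct the corresponding solution of AKNS($-1$).

\subsubsection{Separation of variables}

As $\Omega$ is flat and $C^1$, the problem $\dd\Phi=\Omega\Phi$, $\Phi(P)=I$ has a $C^2$ solution with values in $\mathcal G$. Near $P$ factor it in both orders,
\begin{equation}\label{fac}
\Phi=G_+\Psi=G_-\Theta,
\end{equation}
with $G_+,\Theta$ of type $+$ and $G_-,\Psi$ of type $-$. Let $g,\gamma$ be as in \eqref{coef}.

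In the identity $\dd\Psi\,\Psi^{-1}=G_+^{-1}\Omega G_+-G_+^{-1}\dd G_+$ the left side contains only negative powers of $\lambda$. Taking the negative part of the right side, we get
\begin{equation}\label{Psi}
\dd\Psi=\lambda^{-1}E(g^{-1}\bn)\,\theta\,\Psi .
\end{equation}
In $\dd\Theta\,\Theta^{-1}=G_-^{-1}\Omega G_--G_-^{-1}\dd G_-$ the left side contains no negative powers. Using \eqref{comm} we get
\begin{equation}\label{Theta}
\dd\Theta=(-2\lambda J+A(\bb))\,\Theta\,\dd x,\qquad \bb=\bw-\gamma^\perp .
\end{equation}
Thus $\Theta$, and with it $\bb$, depends on $x$ only.

The coefficient of $\lambda^{-1}$ in \eqref{Psi} shows that the form $g^{-1}\bn\,\theta$ is exact.
On the line $y=y_0$ we have $\Phi_z=\lambda^{-1}E(\bn)\Phi$, so there $\Phi$ is of type $-$ and $g=I$. Therefore
\begin{equation}\label{lag}
t=z_0+\int_P^{(y,z)}(e_1^Tg^{-1}\bn)\,\theta
\end{equation}
is a hodograph variable near $P$, with $t(y_0,z)=z$.

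From now on let $t$ be any hodograph variable near $P$, and write $g^{-1}\bn\,\theta=\eta\,\dd t$. The vector $\eta$ is $C^1$. Since $\eta\,\dd t$ is closed,
\begin{equation}\label{eta}
\dd\eta\wedge\dd t=0 .
\end{equation}

\subsubsection{Approximation by entire functions}

We recall the argument of \cite{BT}, because our functions have low regularity.
Put $\tau=(t-t(P))/t_z(P)$, and use $y$ and $\alpha=\Re\tau$ as coordinates. Then $\tau=\alpha+i\beta(y,\alpha)$ with $\beta_\alpha(P)=0$.
Choose first $\delta_2$ and then $\delta_1$ so small that, for $|y-y_0|,|y'-y_0|\le\delta_1$ and $|\alpha|\le3\delta_2$,
\[
|\beta_\alpha|\le\tfrac12,\qquad |\beta(y,\alpha)-\beta(y',\alpha)|\le\tfrac14\delta_2 .
\]
Set
\[
U=\{|y-y_0|\le\delta_1,\ |\alpha|\le\delta_2\},\qquad X=x(U),\qquad K=t(U).
\]
We take $U$ so small that $\Psi(P')\Theta(P'')^{-1}$ can be factored as in Sec.\ref{sec-2-2} for all $P',P''\in U$.
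Let $\chi(\alpha)$ be a smooth cut-off function, equal to $1$ for $|\alpha|\le2\delta_2$ and supported in $|\alpha|<3\delta_2$. The functions
\[
F_\nu(\zeta;y)=\sqrt{\nu/\pi}\int e^{-\nu(\zeta-\tau(y,\alpha'))^2}\,(\chi\,\eta\,\tau_\alpha)(y,\alpha')\,\dd\alpha'
\]
are entire in $\zeta$. Take $\zeta=\tau(y,\alpha)$ with $(y,\alpha)\in U$.
The kernel is bounded by $e^{-3\nu(\alpha-\alpha')^2/4}$. Substituting $\alpha'=\alpha+\xi/\sqrt\nu$ and using $\int e^{-\xi^2\tau_\alpha^2}\tau_\alpha\,\dd\xi=\sqrt\pi$, we find that $F_\nu(\zeta;y)\to\eta(y,\alpha)$ uniformly on $U$ as $\nu\to\infty$.

By \eqref{eta} and Stokes' formula, $F_\nu(\zeta;y)-F_\nu(\zeta;y_0)$ is, up to sign, the integral of $\sqrt{\nu/\pi}\,e^{-\nu(\zeta-\tau)^2}\eta\,\dd\chi\wedge\dd\tau$ between the lines $y_0$ and $y$.
On the support of $\dd\chi$ we have $|\Re(\zeta-\tau)|\ge\delta_2$ and $|\Im(\zeta-\tau)|\le\frac34|\Re(\zeta-\tau)|$. So this integral tends to zero uniformly.
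Consequently the entire functions $\eta_\nu(t)=F_\nu(\tau;y_0)$ satisfy
\begin{equation}\label{approx}
\eta_\nu\circ t\to\eta\quad\text{uniformly on }U .
\end{equation}

\subsubsection{Reconstruction of AKNS($-1$)}

Let $\Psi_\nu(t)$ be the entire solution of $\Psi_\nu'=\lambda^{-1}E(\eta_\nu)\Psi_\nu$, $\Psi_\nu(t(P))=I$. It lies in $\mathcal G$ and is of type $-$.
By \eqref{Psi}, \eqref{approx} and Gronwall's inequality along paths in $U$, $\Psi_\nu\circ t\to\Psi$ uniformly on $U$. In particular $\eta_\nu$ and $\Psi_\nu$ converge uniformly on $K$.
For large $\nu$, all $x\in X$ and all $t$ near $K$, we can factor
\[
\Psi_\nu(t)\Theta(x)^{-1}=G_{\nu+}^{-1}G_{\nu-},\qquad\text{and we put}\qquad \Phi_\nu=G_{\nu+}\Psi_\nu=G_{\nu-}\Theta .
\]
Here $x$ and $t$ are independent, and the factors are holomorphic in $t$.

The second expression for $\Phi_\nu$ shows that $\Phi_{\nu,t}\Phi_\nu^{-1}$ has only negative powers of $\lambda$. The first shows that $\Phi_{\nu,x}\Phi_\nu^{-1}$ has none.
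Computing each of them from the other expression, we find that $\Phi_\nu$ satisfies \eqref{lax} with
\begin{equation}\label{rec}
S_\nu=g_\nu\eta_\nu,\qquad \bp_\nu=\bb(x)+\gamma_\nu^\perp,
\end{equation}
where $g_\nu,\gamma_\nu$ come from $G_{\nu\pm}$ by \eqref{coef}. Hence \eqref{rec} solves AKNS($-1$).

The factorization is a holomorphic map, so $S_\nu$, $\bp_\nu$ and $\bp_{\nu,x}$ converge uniformly on $X\times K$. The same is then true of $\bp_{\nu,t}=S_\nu^\perp$ and $S_{\nu,x}=A(\bp_\nu)S_\nu$.
The limit $(\bp,S)$ is thus a solution on $X\times K$.
By \eqref{fac} we have $\Psi\Theta^{-1}=G_+^{-1}G_-$ on $U$. So at the points $(x(y),t(y,z))$ the limiting factors are $G_\pm$, and there
\begin{equation}\label{match}
\bp=\bb+\gamma^\perp=\bw,\qquad S=g\eta=\bn/t_z .
\end{equation}

The solution is determined by \eqref{match}. To see this, fix $y$, and let $F$ be continuous on $K$, holomorphic in $\operatorname{int}K$, and zero on the graph $\beta=\beta(y,\alpha)$.
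In the variable $\tau$ the set $K$ has the form $\{|\alpha|\le\delta_2,\ \beta_-(\alpha)\le\beta\le\beta_+(\alpha)\}$ with continuous $\beta_\pm$.
Over an open interval on which $\beta_+>\beta(y,\cdot)$, take $F$ above the graph and zero below it. By Morera's theorem this function is holomorphic for $\beta<\beta_+$, so it vanishes.
The part of $K$ below the graph is treated in the same way, and $F\equiv0$ by continuity.

Finally, assume \eqref{red-sp} and \eqref{cov}. By \eqref{cov0}, the reflection \eqref{refl} with $\sigma=\sigma_2$ takes our solution to one that satisfies \eqref{match} on $\iota U$.
If $\iota P=P$, then $\alpha\circ\iota=\sigma_2\alpha$ and $\iota U=U$. By uniqueness the two solutions then coincide. We have proved the following.

\begin{theorem}\label{th-1}
Let $(\bu,\bv)$ be a classical solution of \eqref{sp} near $P=(y_0,z_0)$.
\begin{itemize}
\item[(i)] There is a hodograph variable near $P$ with $t(y_0,z)=z$.
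\item[(ii)] For every hodograph variable $t$ there is a compact neighbourhood $U$ of $P$ and a unique solution $(\bq,\br,\rho)$ of AKNS$(-1)$ on $x(U)\times t(U)$ for which \eqref{hodo} holds on $U$. It is holomorphic in $t$ in the interior of $t(U)$.
\item[(iii)] If the reduction \eqref{red-sp} holds near $\{P,\iota P\}$, then $t$ can be chosen covariant. For covariant $t$, the solutions attached to $U$ and $\iota U$ are exchanged by \eqref{refl} with $\sigma=\sigma_2$. If $\iota P=P$, they coincide and satisfy \eqref{red-akns}.
\end{itemize}
\end{theorem}

The four nonlocal cases are displayed in Table \ref{Tab-1}. For real $t$ the first two rows become the reverse-$(x,t)$ rows of \cite{CLZ}.
The last two rows show that reverse-$x$ and reverse-$t$ reductions do occur, but on the imaginary $x$-axis.

\begin{table}[H]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\kappa$ & SP: $\bv(y,z)$ & $x$ & covariance of $t$ & AKNS$(-1)$: $\br(x,t)$\\ \hline
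$1$ & $H\bu(-y,-z)$ & $-y$ & $t(-y,-z)=-t(y,z)$ & $H\bq(-x,-t)$\\ \hline
$1$ & $H\bu^*(-y,-z)$ & $-y$ & $t(-y,-z)=-t^*(y,z)$ & $H\bq^*(-x,-t^*)$\\ \hline
$i$ & $H\bu^*(-y,z)$ & $iy$ & $t(-y,z)=t^*(y,z)$ & $H\bq^*(-x,t^*)$\\ \hline
$i$ & $H\bu^*(y,-z)$ & $iy$ & $t(y,-z)=-t^*(y,z)$ & $H\bq^*(x,-t^*)$\\ \hline
\end{tabular}
\caption{Covariant complex hodograph transformations}\label{Tab-1}
\end{center}
\end{table}

\section{Cauchy problems}\label{sec-4}

We prescribe $\bu=\bu_0(z)$ and $\bv=\bv_0(z)$ on $y=0$, and write $\bw_0$ for the corresponding value of $\bw$. For the nonlocal equations, $\bv_0(z)=H\bu_0^\#(\sigma_2z)$.

\subsection{Local solutions}\label{sec-4-1}

Suppose that a classical solution exists near $P=(0,z_0)$ and that $\Im(a/\kappa)\ne0$ at $P$.
Apply Theorem \ref{th-1} with $t(0,z)=z$. The map $t$ is a local diffeomorphism, so $z_0$ is an interior point of $t(U)$. Hence $\bw_0(z)=\bp(0,z)$ is analytic at $z_0$.

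Conversely, let $\bw_0$ be holomorphic near $z_0$. On a small polydisc centred at $(0,z_0)$ the equations
\[
S=e_1+\bw_0'(t)+\int_0^xA(\bp)S\,\dd x',\qquad \bp=\bw_0(z_0)+\int_{z_0}^tS^\perp\,\dd t'
\]
have a unique holomorphic solution, by the contraction principle. It solves \eqref{akns}, with $\bp(0,t)=\bw_0(t)$ and $\rho(0,t)=1$.
The function $z=t-\int_0^x\bp^T\bp\,\dd x'$ satisfies \eqref{hodo}. By Sec.\ref{sec-3-2} we obtain a solution of \eqref{sp} near $P$ with the given data.

For a nonlocal equation with $\iota P\ne P$, we define the solution near $\iota P$ by \eqref{red-sp}.
If $\iota P=P$, the reflection \eqref{refl} preserves the two integral equations. By uniqueness \eqref{red-akns} then holds, and $z(\sigma_2x^\#,\sigma_2t^\#)=\sigma_2z^\#(x,t)$, which gives \eqref{red-sp}. Thus we arrive at

\begin{theorem}\label{th-2}
Let $\Im(\bu_0^T\bv_0/\kappa)\neq0$ at $z_0$. The Cauchy problem for \eqref{sp} has a classical solution near $P=(0,z_0)$ if and only if $\bu_0$ and $\bv_0$ are real analytic at $z_0$.
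For each equation in Table \ref{Tab-1}, a classical solution near $\{P,\iota P\}$ exists if and only if $\bu_0$ is real analytic at $z_0$ and at $\sigma_2z_0$.
\end{theorem}

For the last three rows of Table \ref{Tab-1}, the hypothesis says that, respectively,
\[
\Im\sum_jh_ju_{0j}(z_0)u_{0j}^*(-z_0),\qquad \sum_jh_j|u_{0j}(z_0)|^2,\qquad \Re\sum_jh_ju_{0j}(z_0)u_{0j}^*(-z_0)
\]
is nonzero. For example, the data of the scalar reverse-$y$ equation must be analytic wherever they do not vanish.

\subsection{Global solutions}\label{sec-4-2}

Now let $\kappa=1$ and $\Sigma_\delta=\{|\Im z|<\delta\}$. We assume that $\bu_0,\bv_0$ are holomorphic in $\Sigma_\delta$ and that
\begin{equation}\label{data}
\sup_{|\beta|<\delta}\int_\R(1+|\alpha|)\,(|\bu_0|+|\bv_0|)(\alpha+i\beta)\,\dd\alpha\le\varepsilon,\qquad \int_\R\bu_0\,\dd z=\int_\R\bv_0\,\dd z=0,
\end{equation}
with $\varepsilon$ small. All constants in $O(\cdot)$ depend only on $\delta$ and $s$.

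\subsubsection{Spectral data}

Let $\omega(\alpha)$ be the area integral of $|\bw_0|$ over $\{z\in\Sigma_\delta:|\Re z-\alpha|\le2\delta\}$. Then $\omega(\pm\infty)=0$ and $\sup\omega+\int(1+|\alpha|)\omega\,\dd\alpha=O(\varepsilon)$.
By Cauchy's estimates, $\bw_0,\bw_0',\bw_0''$ are $O(\omega(\alpha))$ for $z\in\Sigma_{3\delta/4}$ with $|\Re z-\alpha|\le\delta$.

Put $\ell=(1+\bw_0'^T\bw_0')^{1/2}$ and $t=\int_0^z\ell\,\dd z'$. Then $t-z=O(\varepsilon^2)$, and $t-z$ tends to constants $c_\pm$ as $\Re z\to\pm\infty$. So there is a holomorphic inverse $z=Z(t)$ on $\Sigma_{\delta/2}$. Define
\[
S_0(t)=\frac{e_1+\bw_0'}{\ell}\Big|_{z=Z(t)},\qquad g_0=\Big(I-\frac{2cc^T}{c^Tc}\Big)(I-2e_1e_1^T),\qquad c=S_0+e_1 .
\]
Since $S_0^TS_0=1$, the orthogonal matrix $g_0$ fixes $e_0$ and maps $e_1$ to $S_0$. Both $g_0-I$ and $\Upsilon=-g_0^{-1}g_0'$ are $O(\omega(\Re t))$.
With $k=1/\lambda$ and $\Phi=g_0\,m\,e^{ktJ}$, the equation $\Phi_t=kE(S_0)\Phi$ becomes
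\begin{equation}\label{m}
m_t=k[J,m]+\Upsilon m .
\end{equation}

The eigenvalues of $\ad J$ are $ij$ with $j=0,\pm1,\pm2$. Let $\Pi_+,\Pi_0,\Pi_-$ be its spectral projections for $j>0$, $j=0$, $j<0$. For $\pm\Im k\le0$ consider
\begin{equation}\label{BC}
m_\pm=I+\int_{-\infty}^te^{k(t-t')\ad J}(1-\Pi_\pm)(\Upsilon m_\pm)\,\dd t'-\int_t^{+\infty}e^{k(t-t')\ad J}\,\Pi_\pm(\Upsilon m_\pm)\,\dd t',
\end{equation}
where the integrals are along the horizontal line through $t$. The kernels are bounded, so the Neumann series converges uniformly.
It gives solutions $m_\pm=I+O(\varepsilon)$ of \eqref{m}, holomorphic in $t\in\Sigma_{\delta/2}$ and in non-real $k$, and continuous up to real $k$.

For non-real $k$ we drop the subscript, and we have $m\to I$ as $t\to-\infty$. For such $k$ we also note that
\begin{equation}\label{triv}
\text{a solution of $d_t=k[J,d]$ that is bounded for real $t$ is constant and commutes with $J$.}
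\end{equation}
Applying this to $m^Tm$ and to $m(t,k)^{-1}\Lambda m(t,-k)\Lambda$, we see that $m$ has the symmetries \eqref{group}.

For real $k$, let $\mu$ be the solution of \eqref{m} with $\mu\to I$ as $t\to-\infty$. Let $T(k)=I+O(\varepsilon)$ be the limit of $e^{-kt\ad J}\mu$ as $t\to+\infty$.
Taking the two limits in \eqref{BC}, we obtain $m_\pm=\mu\,e^{kt\ad J}f_\pm(k)$, where
\begin{equation}\label{f}
f_\pm=I-\int_{-\infty}^{+\infty}e^{-kt'\ad J}\,\Pi_\pm(\Upsilon m_\pm)\,\dd t',\qquad \Pi_\pm(Tf_\pm)=0 .
\end{equation}
Shifting the line of integration shows that the component of $f_\pm-I$ with eigenvalue $ij$ is $O(\varepsilon e^{-\delta|jk|/2})$. Only $j\neq0$ occurs.

Next let $|k|\le1$. The second relation in \eqref{f} reads $(\Pi_0T)(f_\pm-I)=-\Pi_\pm(T'f_\pm)$ with $T'=T-\Pi_0T$. Hence $f_\pm-I=O(|T'|)$.
To estimate $T'$, return to the variable $z$, in which $\Phi_z=k(J+W_z)\Phi$ with $W=E(\bw_0)$. The matrix $\tilde\Phi=e^{-kW}\Phi$ satisfies
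\[
\tilde\Phi_z=\Big(kJ+k^2[J,W]+\tfrac12k^2[W_z,W]+O(|k|^3\omega)\Big)\tilde\Phi .
\]
Since $W$ and $g_0-I$ vanish at both ends, the scattering matrix of this equation is $e^{kc_+J}Te^{-kc_-J}$. One iteration gives
\[
e^{kc_+J}Te^{-kc_-J}=I+k^2\int_\R e^{-kz\ad J}\big([J,W]+\tfrac12[W_z,W]\big)\,\dd z+O(\varepsilon|k|^3).
\]
The matrix $[W_z,W]$ commutes with $J$. The integral of the other term is $O(\varepsilon|k|)$, because $\int W\,\dd z=0$ and $\int|z|\,\omega\,\dd z=O(\varepsilon)$.
Therefore $T'$ and $f_\pm-I$ are $O(\varepsilon|k|^3)$. In particular $m_\pm(t,0)=\mu(t,0)=g_0^{-1}$.

For real $x$, real $\lambda$ and $t\in\Sigma_{\delta/4}$, define $V=e^{(t/\lambda-2\lambda x)\ad J}(f_-^{-1}f_+)$. The two estimates together give, uniformly in $x$ and $t$,
\begin{equation}\label{V}
V-I=O\big(\varepsilon\min\{|\lambda|^{-3},\,e^{-\delta/(4|\lambda|)}\}\big).
\end{equation}
At $x=0$ we have $V=m_-^{-1}m_+$. It follows that $V^TV=I$ and $\Lambda V(-\lambda)\Lambda=V(\lambda)^{-1}$ for all $x$.

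\subsubsection{Riemann--Hilbert problem}

We seek $M(x,t,\lambda)$ such that $M-I$ belongs to the Hardy space $H^2$ of each half-plane $\pm\Im\lambda>0$, and $M_+=M_-V$ on $\R$.
With the Cauchy integral $\mathcal C[F](\lambda)=\frac1{2\pi i}\int_\R\frac{F(\lambda')}{\lambda'-\lambda}\dd\lambda'$, this means
\[
M=I+\mathcal C[F],\qquad F=M_-(V-I).
\]
By \eqref{V}, the resulting equation for $M_--I\in L^2$ is a contraction. So $M$ exists and is unique, and the homogeneous problem has only the zero solution.

Again by \eqref{V}, the functions $F$, $\lambda F$ and $F/\lambda$ are $O(\varepsilon)$ in $L^1\cap L^2$ and holomorphic in $t$. Since $V_x=-2\lambda[J,V]$, the functions $F$ and $F/\lambda$ are $C^1$ in $x$ with values in $L^1\cap L^2$, and their derivatives are $O(\varepsilon)$. Put
\[
M_0=I+\frac1{2\pi i}\int\frac F\lambda\,\dd\lambda,\qquad M_1=-\frac1{2\pi i}\int F\,\dd\lambda,\qquad M_2=-\frac1{2\pi i}\int\lambda F\,\dd\lambda .
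\]
Then $\lambda(M-I)-M_1=\mathcal C[\lambda F]$ and $(M-M_0)/\lambda=\mathcal C[F/\lambda]$ belong to $H^2$.
Along the imaginary axis, $M\to M_0$ at $0$ and $M=I+M_1/\lambda+M_2/\lambda^2+o(\lambda^{-2})$ at infinity.

The matrix $MM^T$ has no jump, so it equals $I$ by Liouville's theorem. Uniqueness gives $\Lambda M(-\lambda)\Lambda=M(\lambda)$. As in \eqref{coef}, it follows that
\[
M_1=E(\gamma),\qquad M_0JM_0^{-1}=E(S),\qquad S=M_0e_1 .
\]
Put $\bp=\gamma^\perp$. Then $\gamma$, $\gamma_x$ and $S-e_1$ are $O(\varepsilon)$, and $A(\bp)=2[J,M_1]$. The two expressions
\begin{equation}\label{L}
M_x+2\lambda[J,M]-A(\bp)M,\qquad M_t+\lambda^{-1}(MJ-E(S)M)
\end{equation}
belong to $H^2$ and have the jump $V$. Hence they vanish.
This says that $Me^{(t/\lambda-2\lambda x)J}$ satisfies \eqref{lax}, so $(\bp,S)$ solves AKNS($-1$) on $\R\times\Sigma_{\delta/4}$.

The coefficients of $\lambda^{-1}$ at infinity in \eqref{L} give $\gamma_t=S-e_1$ and $M_{1,x}+2[J,M_2]=A(\bp)M_1$. Multiplying the latter by $J$ and taking the trace, we get $e_1^T\gamma_x=-\bp^T\bp$. Therefore
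\begin{equation}\label{z}
z(x,t)=t+e_1^T\big(\gamma(x,t)-\gamma(0,0)\big)
\end{equation}
satisfies \eqref{hodo}, and $z-t$ and $z_t-1$ are $O(\varepsilon)$ for all $x$.
For every $x\in\R$ and $z\in\Sigma_{\delta/8}$, the contraction principle gives a unique solution $t$ of \eqref{z} in the disc $|t-z|\le\delta/16$.
By Sec.\ref{sec-3-2}, $\bw(y,z)=\bp(-y,t)$ is a classical solution of \eqref{sp} on $\R^2$. The functions $\bw$, $\bw_z=\bp_t/\rho$ and $\bw_y=a\bw_z-\bp_x$ are $O(\varepsilon)$.

Let us check the data. At $x=0$ the function $g_0m$ is bounded and orthogonal, has the jump $V$, and tends to $I$ as $\lambda\to\infty$. Liouville's theorem applied to $M(g_0m)^{-1}$ gives $M=g_0m$.
Hence $S(0,t)=S_0(t)$ and $z(0,t)=Z(t)$, and $\bp(0,t)-\bw_0(Z(t))$ is a constant vector $\bp_\infty$.
Then $\bp_{xt}(0,t)=2\rho\bp\to2\bp_\infty$ as $t\to+\infty$. Since $\bp_x$ is bounded, $\bp_\infty=0$.

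\subsubsection{Reductions}

Suppose that $\bv_0(z)=H\bu_0^\#(-z)$ on $\R$. With $\hat\Gamma=\mathrm{diag}(1,1,-\Gamma)$ we then have $\hat\Gamma S_0^\#(-t^\#)=S_0(t)$. Define
\[
\hat M(x,t,\lambda)=\hat\Gamma M^\#(-x,-t^\#,-\lambda^\#)\hat\Gamma .
\]
It solves a Riemann--Hilbert problem of the same kind. Its jump $\hat V$ obeys \eqref{V} and depends on $(x,t)$ through the same conjugation as $V$.
The expressions \eqref{L} vanish for $\hat M$ with the potentials $\hat\bp=\Gamma\bp^\#(-x,-t^\#)$ and $\hat S=\hat\Gamma S^\#(-x,-t^\#)$.

At $x=0$ the matrices $M$ and $\hat M$ are bounded and orthogonal, and they satisfy the same $t$-equation. By \eqref{triv}, $d(\lambda)=M^{-1}\hat M|_{x=0}$ is independent of $t$ and commutes with $J$. It is bounded, and $d-I\in H^2$.
So the relation $\hat V=d_-^{-1}Vd_+$, which is true at $x=0$, holds for all $x$. By uniqueness $\hat M=Md$ for all $(x,t)$.

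Thus $\hat\bp=\bp$ and $\hat S=S$, which is \eqref{red-akns} with $\sigma=-1$.
The functions $z(x,t)$ and $-z^\#(-x,-t^\#)$ now have the same differential and vanish at the origin, so they are equal. This gives \eqref{cov} and \eqref{red-sp}. We summarize as follows.

\begin{theorem}\label{th-3}
For every $\delta>0$ and $s\ge1$ there is $\varepsilon_0>0$ with the following property. Let $\bu_0,\bv_0$ be holomorphic in $\Sigma_\delta$ and satisfy \eqref{data} with $\varepsilon\le\varepsilon_0$.
Then \eqref{sp} with $\kappa=1$ has a classical solution on $\R^2$ with these data.
It extends holomorphically to $z\in\Sigma_{\delta/8}$, and it is uniformly $O(\varepsilon)$ together with its first derivatives. It is the hodograph image of a solution of AKNS$(-1)$ on $\R\times\Sigma_{\delta/4}$.
If $\bv_0(z)=H\bu_0(-z)$ or $\bv_0(z)=H\bu_0^*(-z)$, then all the relations in the first or the second row of Table \ref{Tab-1}, respectively, hold globally.
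\end{theorem}

Analyticity cannot be dropped here. Take the scalar complex reverse space-time equation with $H=1$ and
\[
u_0=\epsilon(1+iz)\varphi(z),\qquad \varphi=(1-2z^2)e^{-z^2}.
\]
For small $\epsilon>0$, Theorem \ref{th-3} gives a global solution. Its hodograph variable is not real, because $\Im a(0,1)=2\epsilon^2\varphi(1)^2\neq0$.
Now add to $\varphi$ an arbitrarily small real even $C_0^\infty$ function of zero mean that is not analytic at $z=1$. By Theorem \ref{th-2}, no classical solution exists in any neighbourhood of the initial line.
So the Cauchy problem is ill-posed for classical solutions, even for small Schwartz data of zero mean.

\section{Conclusion}\label{sec-5}

The relation between the nonlocal SP models and AKNS($-1$) can now be described as follows.
For real potentials the hodograph variable can be taken real, as in \cite{CLZ}. For the complex reductions it is in general complex, and the right partner is AKNS($-1$) with holomorphic dependence on $t$.
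Theorem \ref{th-1} shows that locally no classical solution is lost in this way, and Table \ref{Tab-1} gives the covariant relations for all four equations.
The link also decides local solvability at points of non-real speed, and it produces global solutions for small analytic data.

Some questions remain open. Theorem \ref{th-2} gives no criterion at points where the speed is real on the initial line but not in a neighbourhood.
Theorem \ref{th-3} is an existence result for $\kappa=1$. We have not studied uniqueness, spatial decay or long-time behaviour of these solutions.

\end{document}
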